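\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\ot}{\otimes}
\newcommand{\flb}{{[\![}}
\newcommand{\frb}{{]\!]}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{{\bf Compatible star products as exchange algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Xu's theorem that a triangular dynamical
r-matrix over a nonabelian base is quantizable whenever the Poisson
manifold $\frakh^*\times G$ carries a compatible star product. The
quantum $R$-matrix is the operator which exchanges two functions on $G$
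inside a star product. Reversing the order of three functions in two
ways gives the quantum dynamical Yang-Baxter equation, and moving a
linear function on $\frakh^*$ past two functions gives equivariance.
No coproduct, cocycle condition or associator is needed.
\end{abstract}

\section{Introduction}

Let $\frakh$ be a subalgebra of a Lie algebra $\frakg$. In \cite{Xu}, Xu
extended the quantum dynamical Yang-Baxter equation of Gervais-Neveu
\cite{GN} and Felder \cite{Felder} to the case where $\frakh$ is not
Abelian. His equation reads
\begin{equation}
\label{eq:dybe}
R_{12}(\lambda)*R_{13}(\lambda+\hbar h^{(2)})*R_{23}(\lambda)
=R_{23}(\lambda+\hbar h^{(1)})*R_{13}(\lambda)*R_{12}(\lambda+\hbar h^{(3)}),
\end{equation}
where functions of $\lambda\in\frakh^*$ are multiplied by the PBW-star
product. A {\em quantization} of a classical dynamical r-matrix $r$ is an
$H$-equivariant solution $R:\frakh^*\to U\frakg\ot U\frakg\flb\hbar\frb$
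of Equation (\ref{eq:dybe}) with $R=1+\hbar r+O(\hbar^2)$. The main
theorem of that paper \cite[Theorem 5.2]{Xu} asserts that a triangular
$r$ has a quantization as soon as the associated Poisson manifold
$\frakh^*\times G$ has a star product of a special form, called
compatible.

Xu's proof has four steps. He finds a closed formula for the star product
of two arbitrary functions. He deduces a twisted-cocycle condition for
the operator $F$ which multiplies functions on $G$. He shows, using a
star product on $T^*H$, that the shift $\lambda\mapsto\lambda+\hbar h$ is
multiplicative. Finally he obtains Equation (\ref{eq:dybe}) by a
computation with a twisted coproduct and an associator. The passage from
twists to $R$-matrices was later generalized and recast algebraically by
Enriquez and Etingof \cite{EE1,EE2}, and categorically by Donin and
Mudrov \cite{DM} and by Kalmykov and Safronov \cite{KS}. For the
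correspondence between invariant compatible star products and twists,
see \cite{AC,CCQX}. These treatments all go through the twisted-cocycle
condition.

The purpose of this note is to show that none of the four steps is
needed. The star product satisfies an exchange relation, Equation
(\ref{eq:exchange}) below, whose coefficient is $R$ itself, and the
theorem can be read off from this relation. The shifts in Equation
(\ref{eq:dybe}) appear when a coefficient of $R$ is moved past a third
function. The same argument proves that $R$ is $H$-equivariant. This is
part of the definition of a quantization, but it is not checked in
\cite{Xu}, where Proposition 3.3 only gives a criterion for the
equivariance of $F$.

The underlying principle is an old one. That associativity of an exchange
algebra leads to a Yang-Baxter equation goes back to Zamolodchikov and
Zamolodchikov \cite{ZZ}. Over an Abelian base, the dynamical equation
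arises in this way in \cite{GN} (see \cite[Section 3]{ABB}), and the
exchange matrices of Etingof and Varchenko \cite{EV,ES} express the same
idea for intertwining operators. Our argument for equivariance rests on
the familiar fact that $\frakh^*\times G\to\frakh^*$ is a quantum momentum
map; see the concluding remarks of \cite{Calaque}. The formula for $R$ is
Xu's. What we add is the observation that the principle applies directly
to a compatible star product, with its noncommutative coefficients, and
that it replaces the theory of twists in the proof.

Section 2 contains the definitions and two lemmas, and Section 3 the proof
of the theorem. In Section 4, which is not needed for that proof, we show
that the same computation gives \cite[Theorem 4.1]{Xu} on abstract twists.
The construction of r-matrices from fat reductive decompositions in
\cite[Section 2]{Xu} is an independent result and is not discussed here.

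As in \cite{Xu}, Lie algebras are real and finite dimensional, $G$ is a
Lie group with Lie algebra $\frakg$, and $H$ is the connected Lie subgroup
with Lie algebra $\frakh$. We allow $r$ to be defined on any $H$-invariant
open set $V\subseteq\frakh^*$; Xu's statement is the case $V=\frakh^*$.

\section{Compatible star products}

We first fix notation. The letters $f,g$ denote functions on $G$, and
$a,b$ functions on $V$. For $u\in U\frakg$, we write $uf$ for the
corresponding left invariant differential operator applied to $f$. For
$\xi\in\frakh$, let $\hat\xi$ be the linear function
$\lambda\mapsto\langle\lambda,\xi\rangle$. Choose a basis $\{h_i\}$ of
$\frakh$ and put $\lambda^i=\hat h_i$.

Let $\frakh_\hbar$ be $\frakh\flb\hbar\frb$ with the bracket
$\hbar[\cdot,\cdot]$. The PBW-star product $*$ on
$C^\infty(V)\flb\hbar\frb$ is the bidifferential product which, on
polynomials, is transported from $U\frakh_\hbar$ by symmetrization
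\cite{Gutt}. It satisfies
\begin{equation}
\label{eq:pbw}
\hat\xi*a-a*\hat\xi=\hbar\{\hat\xi,a\},
\end{equation}
where $\{\cdot,\cdot\}$ is the Lie-Poisson bracket. For polynomial $a$
this says that symmetrization commutes with $\mathrm{ad}\,\xi$, and a
differential operator is determined by its values on polynomials.

Consider the algebras\footnote{Thus each Taylor coefficient in $\hbar$
takes values in a finite dimensional subspace of $(U\frakg)^{\ot n}$.
If this is only assumed locally in $\lambda$, apply the arguments below on
small open subsets of $V$: Equations (\ref{eq:dybe}) and (\ref{eq:inv})
are local, and their proofs do not use the invariance of $V$.}
$$A_n=\big(C^\infty(V)\ot(U\frakg)^{\ot n}\big)\flb\hbar\frb ,$$
with the PBW-star product in the first factor; their multiplication is
also written $*$. All sums below converge $\hbar$-adically. For
$X=\sum a\ot u_1\ot\cdots\ot u_n\in A_n$, set
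$$X(f_1,\dots,f_n)=\sum a\,(u_1f_1)\cdots(u_nf_n)
\in C^\infty(V\times G)\flb\hbar\frb .$$
The shift of a function $a$ is the element
$$a(\lambda+\hbar h)=\sum_{k\geq0}\ \sum_{i_1,\dots,i_k}\frac{\hbar^k}{k!}\,
\frac{\partial^ka}{\partial\lambda^{i_1}\cdots\partial\lambda^{i_k}}
\ot h_{i_1}\cdots h_{i_k}\in A_1,$$
which we abbreviate to $\sum a'\ot a''$. Let
$X=\sum a\ot v\ot w\in A_2$ and $\{i,j,k\}=\{1,2,3\}$. Then
$X_{ij}(\lambda+\hbar h^{(k)})\in A_3$ is the sum of the terms with
coefficient $a'$ and with $v,w,a''$ in the positions $i,j,k$,
respectively. The element $X_{ij}(\lambda)$ is defined in the same way,
with $a$ and $1$ in place of $a'$ and $a''$.

An element $X\in A_2$ is $H$-equivariant if
$X(\lambda\circ\Ad_y)=\Ad_{y^{-1}}X(\lambda)$ for all $y\in H$. As $H$ is
connected, this means that $\{\hat\xi,X\}+[\xi^{(1)}+\xi^{(2)},X]=0$ for
all $\xi\in\frakh$. By Equation (\ref{eq:pbw}), it is therefore equivalent
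to
\begin{equation}
\label{eq:inv}
L_\xi*X=X*L_\xi\quad\forall\xi\in\frakh,\qquad\mbox{where }
L_\xi=\hat\xi+\hbar(\xi^{(1)}+\xi^{(2)})\in A_2 .
\end{equation}

A triangular dynamical r-matrix is an $H$-equivariant map
$r:V\to\wedge^2\frakg\subset\frakg\ot\frakg$ such that
$\sum_ih_i\wedge\frac{\partial r}{\partial\lambda^i}=\frac12[r,r]$. The
corresponding Poisson bracket on $V\times G$ extends the Lie-Poisson
bracket by $\{\hat\xi,f\}=\xi f$ and $\{f,g\}=r(f,g)$. A star product
$\star$ on this Poisson manifold is an associative bidifferential
deformation of the pointwise product whose commutator is
$\hbar\{\cdot,\cdot\}+O(\hbar^2)$.

\begin{defi}[{\cite[Definition 3.1]{Xu}}]
The star product $\star$ is {\em compatible} if there is an element
$F=1+O(\hbar)$ of $A_2$ such that
\begin{equation}
\label{eq:compatible}
a\star b=a*b,\quad f\star a=fa,\quad
a\star f=\sum(a''f)\star a',\quad f\star g=F(f,g)
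\end{equation}
for all $a,b\in C^\infty(V)$ and $f,g\in C^\infty(G)$.
\end{defi}

Fix a compatible star product. Since $F=1+O(\hbar)$, we may define
$$R=F_{21}^{-1}*F=\sum\rho\ot v\ot w\in A_2 .$$

\begin{lem}
\label{lem:exchange}
For all $f,g\in C^\infty(G)$,
\begin{equation}
\label{eq:exchange}
f\star g=\sum(wg)\star(vf)\star\rho .
\end{equation}
\end{lem}
\pf Write $F=\sum c\ot s\ot t$. For $\varphi\in C^\infty(G)$ we have
$(\varphi c)\star\rho=\varphi\star c\star\rho=\varphi\,(c*\rho)$. Hence
the right hand side is
$$\sum(c*\rho)\,(tvf)(swg)=(F_{21}*R)(f,g)=F(f,g)=f\star g.$$
\qed

For $X=\sum a\ot u_1\ot\cdots\ot u_n\in A_n$ and an ordering
$i_1,\dots,i_n$ of $1,\dots,n$, put
$$[X]_{i_1\cdots i_n}=\sum(u_{i_1}f_{i_1})\star\cdots\star
(u_{i_n}f_{i_n})\star a,$$
regarded as a function of $f_1,\dots,f_n\in C^\infty(G)$.

\begin{lem}
\label{lem:inj}
For each ordering, the linear map $X\mapsto[X]_{i_1\cdots i_n}$ is
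injective.
\end{lem}
\pf If $X=\hbar^mY+O(\hbar^{m+1})$, where $Y\neq0$ is independent of
$\hbar$, then
$[X]_{i_1\cdots i_n}=\hbar^mY(f_1,\dots,f_n)+O(\hbar^{m+1})$. By the
Poincar\'e-Birkhoff-Witt theorem, the functionals $f\mapsto(uf)(1)$ are
linearly independent as $u$ runs through a basis of $U\frakg$. So
$Y(f_1,\dots,f_n)\neq0$ for suitable $f_1,\dots,f_n$. \qed

\section{Quantum dynamical Yang-Baxter equation}

We can now prove Xu's theorem.

\begin{thm}
\label{thm:main}
Let $r:V\to\wedge^2\frakg$ be a triangular dynamical r-matrix whose
Poisson manifold $V\times G$ admits a compatible star product. Then $r$ is
quantizable. More precisely, $R=F_{21}^{-1}*F$ satisfies Equation
(\ref{eq:dybe}), is $H$-equivariant, and has the form
$1+\hbar r+O(\hbar^2)$.
\end{thm}

\pf (i). {\em Equation (\ref{eq:dybe}).} Let $X\in A_3$ and
$\{i,j,k\}=\{1,2,3\}$. A term of $[X]_{ijk}$ has the form
$g_i\star g_j\star g_k\star a$, where $g_m=u_mf_m$. Use Lemma
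\ref{lem:exchange} to exchange either the last two or the first two
functions on $G$. In the second case, move $\rho$ past $g_k$ by Equation
(\ref{eq:compatible}). This gives
\begin{align*}
g_i\star g_j\star g_k\star a
&=\sum g_i\star(wg_k)\star(vg_j)\star(\rho*a),\\
g_i\star g_j\star g_k\star a
&=\sum(wg_j)\star(vg_i)\star(\rho''g_k)\star(\rho'*a).
\end{align*}
In other words,
\begin{equation}
\label{eq:rules}
[X]_{ijk}=[R_{jk}(\lambda)*X]_{ikj},\qquad
[X]_{ijk}=[R_{ij}(\lambda+\hbar h^{(k)})*X]_{jik}.
\end{equation}
Apply these two rules alternately to $[1]_{123}=f_1\star f_2\star f_3$.
Starting with the first rule, we get
\begin{align*}
[1]_{123}&=[R_{23}(\lambda)]_{132}
=[R_{13}(\lambda+\hbar h^{(2)})*R_{23}(\lambda)]_{312}\\
&=[R_{12}(\lambda)*R_{13}(\lambda+\hbar h^{(2)})*R_{23}(\lambda)]_{321}.
\end{align*}
Starting with the second, we get
\begin{align*}
[1]_{123}&=[R_{12}(\lambda+\hbar h^{(3)})]_{213}
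=[R_{13}(\lambda)*R_{12}(\lambda+\hbar h^{(3)})]_{231}\\
&=[R_{23}(\lambda+\hbar h^{(1)})*R_{13}(\lambda)*
R_{12}(\lambda+\hbar h^{(3)})]_{321}.
\end{align*}
Equation (\ref{eq:dybe}) follows by Lemma \ref{lem:inj}.

(ii). {\em Equivariance.} Let $X\in A_2$ and $\xi\in\frakh$. Lemma
\ref{lem:exchange} gives $[X]_{12}=[R*X]_{21}$. By Equation
(\ref{eq:compatible}), $\hat\xi\star f=f\star\hat\xi+\hbar\,\xi f$. Using
this twice, we find $\hat\xi\star[X]_{ij}=[L_\xi*X]_{ij}$ for both
orderings. Hence
$$[R*L_\xi]_{21}=[L_\xi]_{12}=\hat\xi\star[1]_{12}
=\hat\xi\star[R]_{21}=[L_\xi*R]_{21}.$$
By Lemma \ref{lem:inj}, $R$ satisfies Equation (\ref{eq:inv}).

(iii). {\em Classical limit.} Write $R=1+\hbar R_1+O(\hbar^2)$. Equation
(\ref{eq:exchange}) gives $f\star g-g\star f=\hbar R_1(f,g)+O(\hbar^2)$.
Thus $R_1(f,g)=\{f,g\}=r(f,g)$ for all $f$ and $g$, and $R_1=r$ as in the
proof of Lemma \ref{lem:inj}. \qed

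\section{Concluding remarks}

Xu also derives Equation (\ref{eq:dybe}) from the twisted-cocycle
condition alone, when no star product on $V\times G$ is given
\cite[Theorem 4.1]{Xu}. Part (i) above covers this statement as well,
since it used only the rules (\ref{eq:rules}) and injectivity. In this
form the argument is the one familiar from fusion and exchange matrices
over an Abelian base \cite{EV,ES}. It requires the multiplicativity of the
shift (\cite[Corollary 3.8]{Xu}; see also \cite{DM}), of which we include
a direct proof. Here $\Delta$ is the coproduct of $U\frakg$.

\begin{pro}
Let $F\in A_2$ be invertible, and assume that
\begin{equation}
\label{eq:cocycle}
(\id\ot\Delta)F*F_{23}(\lambda)
=(\Delta\ot\id)F*F_{12}(\lambda+\hbar h^{(3)}).
\end{equation}
Then $R=F_{21}^{-1}*F$ satisfies Equation (\ref{eq:dybe}).
\end{pro}
\pf The Lie algebra homomorphism $\xi\mapsto\hat\xi\ot1+\hbar\,1\ot\xi$
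from $\frakh_\hbar$ to $A_1$ extends to an algebra homomorphism on
$U\frakh_\hbar$. By the binomial formula, it sends $\xi^n$ to the shift of
the function $\hat\xi^n$. Such powers span the polynomials, so
$$(a*b)(\lambda+\hbar h)=a(\lambda+\hbar h)*b(\lambda+\hbar h)$$
for polynomial $a$ and $b$. The identity then holds for smooth $a$ and
$b$, both sides being bidifferential at each order in $\hbar$. In
particular, $F_{12}=F_{21}*R_{12}$ remains true after the shift by
$\hbar h^{(3)}$.

Let $T$ be the common value of the two sides of Equation
(\ref{eq:cocycle}), and let $T_{ijk}$ be $T$ with its three factors placed
in the positions $i,j,k$. Since $\Delta$ is cocommutative, the two
expressions for $T$ give, respectively,
$$T_{123}=T_{132}*R_{23}(\lambda),\qquad
T_{123}=T_{213}*R_{12}(\lambda+\hbar h^{(3)}).$$
Permuting the positions, we see that the maps $[X]_{ijk}:=T_{ijk}*X$ obey
the rules (\ref{eq:rules}). They are injective because $T$ is invertible.
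The two chains of equalities in part (i) now give Equation
(\ref{eq:dybe}). \qed

Theorem \ref{thm:main} does not address the existence of compatible star
products, which is the subject of Question 1 in \cite{Xu}. For results in
that direction we refer to \cite{EE2,Calaque,AC}.

\end{document}
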